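# Validity and corrections of the universal description of nonlinear polarization waves in two-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

**Close to the miscibility threshold, the polarization of a one-dimensional two-component condensate is commonly described by the Landau–Lifshitz equation. We prove that this description holds for all initial states of bounded energy, even if they contain sound or if one component vanishes. The error is at most of order $\varepsilon^{1/2}$, where $\varepsilon$ is the ratio of the two sound velocities, and this exponent is optimal. For smooth profiles prepared at rest the error is of order $\varepsilon^2$, provided one follows the fluid. In the laboratory frame the Gurevich–Pitaevskii pattern drifts with a velocity of order $\varepsilon$, which we compute. For localized waves we obtain the next two terms of the dynamics, with a remainder of order $\varepsilon^4$, and the energy emitted as sound.**

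## 1 Introduction

A mixture of two Bose–Einstein condensates carries density waves, in which the components move together, and polarization waves, in which they move against each other. When the intra-species and inter-species coupling constants $g$ and $g-\delta g$ are close, compressing the mixture costs much more energy than polarizing it. The polarization should then have a dynamics of its own, even at large amplitude.

Qu, Pitaevskii and Stringari [1] used this idea to construct magnetic solitons. Congy, Kamchatnov and Pavloff [2] extended it to general flows and obtained a parameter-free system equivalent to the easy-plane Landau–Lifshitz equation. They studied its traveling waves and the decay of a step. The Riemann problem was later classified in Ref. [3]. Magnetic solitons have since been observed [4, 5], as have multi-solitons in the immiscible regime [6]. A related incompressible description of spinor condensates is due to Lamacraft [7].

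In these works the reduction is formal: the total density is replaced by a constant and the total current by zero. The argument of Ref. [2] also requires that the fields vary only on the polarization scales and that neither component be almost absent. Rigorous results exist for other regimes, such as small-amplitude long waves [8] and limits of the Landau–Lifshitz equation itself [9]. To our knowledge, no error bound has been proved for the reduction considered here.

In the present paper we prove the reduction, determine its accuracy, and extend it by two orders in the small parameter $\varepsilon\simeq\sqrt{\delta g/2g}$. Section 2 introduces the model. In Section 3 we bound the error by $C\varepsilon^{1/2}$, with $C$ depending only on the energy and the time (Theorem 1). In Section 4 we treat smooth waves and show that the exponent $1/2$ is optimal. Section 5 concerns a step-like profile, for which a drift of order $\varepsilon$ must be added to the description of Ref. [2] (Theorem 2). In Section 6 we derive the corrections of order $\varepsilon^2$ and $\varepsilon^3$, the second of which is a radiation damping (Theorem 3). Sections 7 and 8 contain a discussion and our conclusions. The facts we need about the Landau–Lifshitz equation are collected in Appendix A.

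Several of our tools are known: the spinor form of incompressible spin dynamics [10], the Hasimoto variable [11, 12], Strichartz estimates on frequency-dependent time intervals [13, 14], and the relative energy method [15]. The main step here is to combine a phase defined by momentum conservation with the Wronskian of two spinors. This gives a Schrödinger equation for the error whose coefficients are controlled by the energy alone.

## 2 Model and main equations

We consider the coupled Gross–Pitaevskii equations of Ref. [2], with $0<\delta g\ll g$. Densities are measured in units of the background density $\rho_0$, lengths in units of $\xi_p=\hbar/\sqrt{2m\rho_0\delta g}$, and times in units of $T_p=\hbar/\rho_0\delta g$. After removal of a uniform phase, the spinor $\psi=(\psi_\uparrow,\psi_\downarrow)^t$ obeys

$$
i\psi_t+\psi_{xx}=\Big[\frac{\rho-1}{2\varepsilon^2}+\frac12M_3\sigma_3\Big]\psi,\qquad \varepsilon^2=\frac{\delta g}{2g-\delta g}. \tag{1}
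$$

Here $\rho=|\psi|^2$, $\mathbf M=\psi^\dagger\boldsymbol\sigma\psi=\rho\mathbf S$ with $|\mathbf S|=1$, and $\boldsymbol\sigma$ denotes the Pauli matrices. The component densities are $(\rho\pm M_3)/2$. The parameter $\varepsilon$ is the ratio $c_p/c_d$ of the polarization and density sound velocities.

With the total current $j=2\,\mathrm{Im}(\psi^\dagger\psi_x)=\rho u$, Eq. (1) gives

$$
\rho_t+j_x=0,\qquad j_t+\Pi_x=0,\qquad \Pi=4|\psi_x|^2-\rho_{xx}+\frac{\rho^2-1}{2\varepsilon^2}+\frac{M_3^2}{2}, \tag{2}
$$

$$
\rho(\mathbf S_t+u\mathbf S_x)=(\rho\,\mathbf S\times\mathbf S_x)_x-\rho^2S_3\,\mathbf S\times\mathbf e_3 . \tag{3}
$$

Setting $\rho=1$ and $u=0$ in (3) yields the Landau–Lifshitz equation

$$
\mathbf N_t=\mathbf N\times(\mathbf N_{xx}-N_3\mathbf e_3),\qquad|\mathbf N|=1. \tag{4}
$$

For $\mathbf N=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, this is the universal system of Ref. [2].

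We write $\|\cdot\|_p$ for the $L^p(\mathbb R)$ norm and often use $\|f\|_\infty^2\le\|f\|_2\|f_x\|_2$. In mixed norms such as $L^4L^\infty$, the first exponent refers to time. The notation $\lesssim$ hides a constant independent of $\varepsilon$. For $k\ge1$, $X^k$ is the algebra with norm $\|f\|_\infty+\|f_x\|_{H^{k-1}}$. A field is called *smooth* if it belongs to every $X^k$.

The free Schrödinger evolution is a strongly continuous group on $X^k$ [16]. By the usual fixed point argument, (1) is therefore locally well posed in $X^1$. A solution persists, with its initial regularity, as long as its $X^1$ norm stays bounded.

Our basic assumption is that initially

$$
\mathcal E=\int\Big[|\psi_x|^2+\frac{(\rho-1)^2}{4\varepsilon^2}\Big]dx\le K, \tag{5}
$$

where $K$ is arbitrary but independent of $\varepsilon$. The full energy is $\mathcal E+\frac14\int M_3^2\,dx$. We leave out the last term so that step-like profiles are allowed.

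Since $|\sqrt\rho-1|\le|\rho-1|$, and by differentiating $\mathcal E$ along (1), smooth solutions satisfy

$$
\|\sqrt\rho-1\|_\infty^2\le\|\rho-1\|_2\|\psi_x\|_2\le\varepsilon\mathcal E,\qquad
\dot{\mathcal E}=-\mathrm{Im}\!\int(\psi^\dagger\sigma_3\psi_x)^2dx\le\|\rho\|_\infty\mathcal E .
$$

Fix $T>0$. For $\varepsilon\le\varepsilon_0(K,T)$, a continuity argument shows that the solution exists on $[0,T]$, with $\mathcal E\le Ke^{2T}$ and

$$
\tfrac12\le\rho\le2,\qquad\|\psi_x\|_2\lesssim1,\qquad\|\rho-1\|_2\lesssim\varepsilon,\qquad\|\rho-1\|_\infty\lesssim\varepsilon^{1/2}. \tag{6}
$$

These facts extend to all data satisfying (5), because mollification changes such data by an arbitrarily small amount in $H^1$. If also $\|M_3(0)\|_2^2\le K$, conservation of the full energy makes $\varepsilon_0$ and the constants in (6) independent of $T$.

## 3 Polarization waves of bounded energy

In this section all constants depend only on $K$ and $T$. We first take $\psi$ smooth. Let $\mathbf N$ be the smooth solution of (4) with $\mathbf N(0)=\mathbf S(0)$. By Appendix A, it exists on $[0,T]$ and

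$$
\|\mathbf N_x\|_{L^\infty L^2}+\|\mathbf N_x\|_{L^4L^\infty}\lesssim1. \tag{7}
$$

### 3.1 Spinor equations

Write $\mathbf N=\eta^\dagger\boldsymbol\sigma\eta$ with a unit spinor $\eta$, whose phase is chosen so that $\eta^\dagger\eta_x=0$. Then $|\eta_x|=|\mathbf N_x|/2$. Put $Z=i\eta_t+\eta_{xx}-\frac12N_3\sigma_3\eta$. The computation leading to (2) and (3) gives

$$
\mathrm{Im}(\eta^\dagger Z)=0,\qquad 2\,\mathrm{Im}(\eta^\dagger\boldsymbol\sigma Z)=\mathbf N_t-\mathbf N\times(\mathbf N_{xx}-N_3\mathbf e_3)=0 .
$$

Hence $Z=\lambda\eta$ with $\lambda$ real. As $\eta$ has unit density and zero current, its momentum balance reads $(4|\eta_x|^2+\frac12N_3^2+2\lambda)_x=0$. A time-dependent phase removes the integration constant, and we obtain

$$
i\eta_t+\eta_{xx}+2|\eta_x|^2\eta=B(N_3)\eta,\qquad B(w)=\tfrac12w\sigma_3-\tfrac14w^2 . \tag{8}
$$

We now put (1) in a similar form. By (2), there is a phase $\Theta$ with $\Theta_x=j/2$ and $\Theta_t=-\Pi/2$. Define the unit spinor $\chi$ by $\psi=\sqrt\rho\,e^{i\Theta}\chi$. Then

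$$
\chi^\dagger\boldsymbol\sigma\chi=\mathbf S,\qquad\|\chi_x\|_2\lesssim1,\qquad\chi^\dagger\chi_x=\tfrac i2(1-\rho)u. \tag{9}
$$

Substitution into (1) gives

$$
i\chi_t+\chi_{xx}+\Big(\frac{\rho_x}\rho+ij\Big)\chi_x+\Big[\frac\Pi2-\frac{\rho-1}{2\varepsilon^2}+\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}-\frac{j^2}4+\frac{i((\rho-1)j)_x}{2\rho}\Big]\chi=\frac{M_3}2\sigma_3\chi .
$$

When $\Pi$ is inserted, the large terms linear in $(\rho-1)/\varepsilon^2$ cancel. The result is

$$
i(\chi_t+u\chi_x)+\frac1\rho(\rho\chi_x+\gamma\chi)_x-\frac{\bar\gamma}\rho\chi_x+V\chi=B(M_3)\chi, \tag{10}
$$

where

$$
\gamma=\tfrac12(1-\rho)(\rho_x-ij),\qquad V=2|\psi_x|^2+\frac{(\rho-1)^2}{4\varepsilon^2}+\frac{2\rho-1}{4\rho^2}\rho_x^2-\frac{j^2}4 .
$$

By (6), we have $\|V\|_1\lesssim1$, $\|\gamma\|_1\lesssim\varepsilon$ and $\|\gamma\|_2\lesssim\varepsilon^{1/2}$.

To remove the transport term, we label the fluid particles by $a(x,t)$, where

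$$
a_t+ua_x=0,\qquad a(x,0)=x+d(x),\qquad d'+d=\rho(\cdot,0)-1,\quad d\in H^1 .
$$

Note that $\|d\|_{H^1}=\|\rho(0)-1\|_2\lesssim\varepsilon$. The ratio $\mu=a_x/\rho$ is carried by the flow, so it is a function of $a$ only. Initially $\mu=1-d/\rho$, and therefore $\|\mu-1\|_{H^1}\lesssim\varepsilon$. In particular $a_x=\mu\rho$ is close to one, and Lebesgue norms in $x$ and in $a$ are equivalent.

In the variables $(a,t)$ we have $\rho^{-1}\partial_x=\mu\partial_a$, and (10) becomes

$$
i\chi_t+\chi_{aa}+V\chi=B(S_3)\chi+\partial_af_1+f_2+f_3, \tag{11}
$$

with

$$
f_1=(1-\mu^2\rho^2)\chi_a-\mu\gamma\chi,\qquad f_2=\mu_a(\rho\chi_x+\gamma\chi)+\frac{\bar\gamma}{\rho}\chi_x,\qquad f_3=[B(M_3)-B(S_3)]\chi .
$$

Hölder's inequality and (6) give

$$
\|f_1\|_1+\|f_3\|_2\lesssim\varepsilon,\qquad\|f_1\|_2+\|f_2\|_1+\|\chi^\dagger\chi_a\|_2\lesssim\varepsilon^{1/2}. \tag{12}
$$

### 3.2 Equation for the Wronskian

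We evaluate $\eta$ and $\mathbf N$ at $(a,t)$ and set

$$
z=\chi\wedge\eta=\chi_1\eta_2-\chi_2\eta_1 .
$$

With $\chi^\perp=(-\bar\chi_2,\bar\chi_1)^t$, unit spinors satisfy

$$
|z|=\tfrac12|\mathbf S-\mathbf N|,\qquad\chi^\perp\wedge\eta^\perp=\bar z,\qquad(\sigma_3\chi)\wedge\eta+\chi\wedge(\sigma_3\eta)=0. \tag{13}
$$

Thus $z$ measures the error, with no singularity at the poles of the sphere. Equations (8), (11) and (13) yield

$$
iz_t+z_{aa}=F_a+G+H, \tag{14}
$$

where $F=f_1\wedge\eta$ and

$$
\begin{aligned}
G&=-(V+2|\eta_a|^2)z+2\chi_a\wedge\eta_a-f_1\wedge\eta_a+f_2\wedge\eta,\\
H&=\tfrac12(S_3-N_3)(\sigma_3\chi)\wedge\eta-\tfrac14(S_3^2+N_3^2)z+f_3\wedge\eta .
\end{aligned}
$$

The only delicate term is $\chi_a\wedge\eta_a$. The spinor $\eta_a$ is a multiple of $\eta^\perp$, and $\chi_a-(\chi^\dagger\chi_a)\chi$ is a multiple of $\chi^\perp$. The second identity in (13) therefore gives

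$$
|\chi_a\wedge\eta_a|\le|\eta_a|\big(|\chi_a||z|+|\chi^\dagger\chi_a|\big).
$$

Together with (7), (9) and (12), this shows that, for some $L=L(K,T)$,

$$
\|z_a\|_2\le L,\qquad\|F\|_1\le L\varepsilon,\qquad\|G\|_1+\|H\|_2\le LR,\qquad R(t)=\|z\|_2+\|z\|_\infty+\varepsilon^{1/2}. \tag{15}
$$

Initially $\|z(0)\|_2\lesssim\|d\|_\infty\|\mathbf S_x(0)\|_2\lesssim\varepsilon$. The function $z$ stays in $L^2$, because for smooth solutions (14) bounds $|z_t|$ by $2|z|$ plus a function bounded in $L^2$.

### 3.3 Dispersive estimate

We claim that any $z\in C([0,T];H^1)$ obeying (14) and (15) satisfies

$$
\|z\|_{L^\infty L^2}+\|z\|_{L^4L^\infty}\le Ce^{CT}\big(\|z(0)\|_2+\varepsilon^{1/2}\big),\qquad C=C(L). \tag{16}
$$

We use the one-dimensional Strichartz inequality [17]. It states that if $iw_t+w_{aa}=w_1+w_2$ on a time interval $J$ starting at $t_J$, then

$$
\|w\|_{L_J^\infty L^2}+\|w\|_{L_J^4L^\infty}\le C\big(\|w(t_J)\|_2+\|w_1\|_{L_J^{4/3}L^1}+\|w_2\|_{L_J^1L^2}\big), \tag{17}
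$$

with an absolute constant $C$.

Using smooth Fourier cutoffs, write $z=\sum_{n\ge0}z_n$. The part $z_0$ contains wave numbers $\varepsilon^{1/2}|k|\le2$, and $z_n$ for $n\ge1$ contains $2^{n-1}\le\varepsilon^{1/2}|k|\le2^{n+1}$. The corresponding convolution kernels have $L^1$ norms $O(1)$, and their derivatives have $L^1$ norms $O(2^n\varepsilon^{-1/2})$. The $n$-th part of $F_a$ is thus $O(2^n\varepsilon^{1/2})$ in $L^1$.

For $|J|\le1$, (17) and Hölder's inequality in time give

$$
\|z_n\|_{L_J^\infty L^2}+\|z_n\|_{L_J^4L^\infty}\lesssim\|z_n(t_J)\|_2+|J|^{1/2}\big\|2^n\varepsilon^{1/2}+R\big\|_{L^4(J)}. \tag{18}
$$

In addition, the bound on $z_a$ implies at every time that

$$
\|z-z_0\|_2\lesssim\varepsilon^{1/2},\qquad\|z_n\|_2\lesssim2^{-n}\varepsilon^{1/2}\quad(n\ge1).
$$

Fix an interval $J$ of length $\tau\le1$. For $n=0$ we apply (18) on $J$ itself. For $n\ge1$ we split $J$ into $8^n$ equal parts, apply (18) on each, and add the fourth powers. This gives

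$$
\|z_n\|_{L_J^4L^\infty}\lesssim2^{-n/4}\varepsilon^{1/2}+\tau^{1/2}\Big(2^{-n/2}\varepsilon^{1/2}+2^{-3n/2}\|R\|_{L^4(J)}\Big).
$$

These bounds are summable in $n$. The finite quantity $Y=\|z\|_{L_J^\infty L^2}+\|z\|_{L_J^4L^\infty}$ therefore satisfies

$$
Y\le C(L)\big(\|z(t_J)\|_2+\varepsilon^{1/2}+\tau^{1/2}Y\big).
$$

For $\tau=\tau(L)$ small, the last term is absorbed by the left side. Iterating over consecutive intervals proves (16).

### 3.4 Error in the laboratory frame

We have $(a-x)_t=-ua_x$ and $(a-x)_x=\mu\rho-1$. Hence $\|a-x\|_2\lesssim1+t$ and $\|(a-x)_x\|_2\lesssim\varepsilon$, so that

$$
\|a-x\|_\infty\lesssim\sqrt{\varepsilon(1+t)} .
$$

Now decompose

$$
\mathbf M(x,t)-\mathbf N(x,t)=(\rho-1)\mathbf S+[\mathbf S(x,t)-\mathbf N(a,t)]+[\mathbf N(a,t)-\mathbf N(x,t)] .
$$

The first term is controlled by (6), and the second by (13) and (16). The third equals $(a-x)\int_0^1\mathbf N_x(x+s(a-x),t)\,ds$ and is controlled by (7). All three are $O(\varepsilon^{1/2})$ in $L^\infty L^2$ and in $L^4L^\infty$.

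It remains to remove the smoothness assumption. The Wronskian of two smooth solutions $\mathbf N,\mathbf N'$ of (4) obeys (14) and (15) for every $\varepsilon>0$. Letting $\varepsilon\to0$ in (16) gives

$$
\|\mathbf N-\mathbf N'\|_{L^\infty L^2}\le C\|\mathbf N(0)-\mathbf N'(0)\|_2,
$$

with $C$ depending only on $T$ and on the $L^2$ norms of the initial derivatives.

The smooth flow of (4) thus extends uniquely, by continuity under a uniform bound on $\|\mathbf N_x(0)\|_2$, to all data with $\mathbf N_x(0)\in L^2$. The extension solves (4) in the sense of distributions, and it is what we call the solution for such data. (For the isotropic equation, a flow at this regularity was constructed in Refs. [12, 18].)

Finally we mollify $\psi(0)$ at fixed $\varepsilon$. The corresponding fields $\mathbf M$ and $\mathbf N$ converge uniformly, and the error bound passes to the limit by Fatou's lemma. We have proved the following.

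**Theorem 1.** *For all $K,T>0$ there are $\varepsilon_0,C>0$ such that, if $\varepsilon\le\varepsilon_0$ and $\mathcal E(\psi(0))\le K$, the solutions of (1) and (4) with $\mathbf N(0)=\mathbf S(0)$ satisfy*

$$
\sup_{0\le t\le T}\|\mathbf M-\mathbf N\|_2+\Big(\int_0^T\|\mathbf M-\mathbf N\|_\infty^4\,dt\Big)^{1/4}\le C\varepsilon^{1/2}. \tag{19}
$$

*If also $\|M_3(0)\|_2^2\le K$, then $\varepsilon_0$ depends only on $K$, and one may take $C=C_Ke^{C_KT}$.*

The last statement holds because conservation of the energies of (1) and (4) makes $L$ independent of $T$. In that case the error tends to zero up to times that are a small multiple of $\ln(1/\varepsilon)$.

## 4 Smooth waves and the mass coordinate

### 4.1 Exact equations and their stability

From now on, fields are regarded as functions of $t$ and of the mass coordinate $y$, defined by $dy=\rho\,dx-j\,dt$ and $y(0,0)=0$. The position $X(y,t)$ of a particle satisfies $X_y=1/\rho$ and $X_t=u$. We write $\mathbf M^{\rm lab}$ for $\mathbf M$ as a function of $(x,t)$.

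Since $4|\psi_x|^2=\rho_x^2/\rho+\rho u^2+\rho|\mathbf S_x|^2$, Eqs. (2) and (3) become

$$
(1/\rho)_t=u_y,\qquad u_t=-\mathcal P_y,\qquad\mathbf S_t=\mathbf S\times[(\rho^2\mathbf S_y)_y-\rho S_3\mathbf e_3], \tag{20}
$$

with the pressure

$$
\mathcal P(\rho,\mathbf S)=\frac{\rho^2-1}{2\varepsilon^2}-\rho^2\rho_{yy}+\rho^3|\mathbf S_y|^2+\tfrac12\rho^2S_3^2 . \tag{21}
$$

Consider a smooth solution satisfying (5), and a smooth approximation $(\tilde\rho,\tilde u,\tilde{\mathbf S})$ with the same initial data. Put $\tilde{\mathbf M}=\tilde\rho\tilde{\mathbf S}$ and assume

$$
|\tilde{\mathbf S}|=1,\qquad\tfrac12\le\tilde\rho\le2,\qquad\|\tilde{\mathbf M}_y\|_{H^2}+\|\tilde u_y\|_{H^1}\lesssim1 .
$$

Suppose that the approximation satisfies the first equation in (20) exactly, and the other two with remainders $R_u$ and $\mathbf R_S$ added to their right sides. We claim that on $[0,T]$

$$
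\|\mathbf M-\tilde{\mathbf M}\|_{H^1}+\|u-\tilde u\|_2+\frac{\|\rho-\tilde\rho\|_2}{\varepsilon}\lesssim\int_0^T\big(\|R_u\|_2+\|\mathbf R_S\|_{H^1}\big)dt. \tag{22}
$$

To prove this, set $\mathbf Q=|\mathbf M|\mathbf M$ and rewrite (20) as

$$
\mathbf M_t=-u_y\mathbf Q+\mathbf Q\times\mathbf M_{yy}-M_3\mathbf M\times\mathbf e_3,\qquad u_t=\Big(\mathbf Q\cdot\mathbf M_{yy}-\frac{\rho^2}{2\varepsilon^2}-\frac{M_3^2}2\Big)_y .
$$

The differences $\mathbf D=\mathbf M-\tilde{\mathbf M}$ and $h=u-\tilde u$ obey

$$
\begin{aligned}
\mathbf D_t&=-h_y\mathbf Q+\mathbf Q\times\mathbf D_{yy}+\boldsymbol\ell_1-\tilde\rho\mathbf R_S,\\
h_t&=\Big(\mathbf Q\cdot\mathbf D_{yy}-\frac{\rho^2-\tilde\rho^2}{2\varepsilon^2}+\ell_2\Big)_y-R_u,
\end{aligned}
$$

where

$$
\begin{aligned}
\boldsymbol\ell_1&=-\tilde u_y(\mathbf Q-\tilde{\mathbf Q})+(\mathbf Q-\tilde{\mathbf Q})\times\tilde{\mathbf M}_{yy}-(M_3\mathbf M-\tilde M_3\tilde{\mathbf M})\times\mathbf e_3,\\
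\ell_2&=(\mathbf Q-\tilde{\mathbf Q})\cdot\tilde{\mathbf M}_{yy}-\tfrac12(M_3^2-\tilde M_3^2).
\end{aligned}
$$

The map $\mathbf M\mapsto\mathbf Q$ has a Lipschitz derivative, so $\|\boldsymbol\ell_1\|_{H^1}+\|\ell_2\|_{H^1}\lesssim\|\mathbf D\|_{H^1}$. The differences stay in $L^2$ by the argument used for $z$. Introduce the relative energy

$$
\mathcal F=\frac12\int\Big[|\mathbf D|^2+|\mathbf D_y|^2+h^2+\frac{(\rho-\tilde\rho)^2}{\varepsilon^2\rho}\Big]dy .
$$

The two continuity equations imply

$$
\partial_t\frac{(\rho-\tilde\rho)^2}{\rho}=-(\rho^2-\tilde\rho^2)h_y-\tilde u_y(\rho+2\tilde\rho)\frac{(\rho-\tilde\rho)^2}{\rho}.
$$

In $\dot{\mathcal F}$, the terms $h_y(\rho^2-\tilde\rho^2)/\varepsilon^2$ cancel, and so do the terms $h_y\mathbf Q\cdot\mathbf D_{yy}$. After integration by parts there remains

$$
\begin{aligned}
\dot{\mathcal F}={}&\int\big[h(\mathbf Q\cdot\mathbf D)_y-\mathbf D\cdot(\mathbf Q_y\times\mathbf D_y)+h(\partial_y\ell_2-R_u)\big]dy\\
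&+\langle\mathbf D,\boldsymbol\ell_1-\tilde\rho\mathbf R_S\rangle_{H^1}-\int\tilde u_y(\rho+2\tilde\rho)\frac{(\rho-\tilde\rho)^2}{2\varepsilon^2\rho}dy .
\end{aligned}
$$

By (6), $\|\mathbf Q\|_\infty+\|\mathbf Q_y\|_2\lesssim1$. Hence

$$
\dot{\mathcal F}\lesssim\mathcal F+\sqrt{\mathcal F}\,\big(\|R_u\|_2+\|\mathbf R_S\|_{H^1}\big),
$$

and Gronwall's inequality proves (22). The same bound holds for $\rho-\tilde\rho$ and $\mathbf S-\tilde{\mathbf S}$ in $H^1$, since $\rho$ and $\mathbf S$ are smooth functions of $\mathbf M\neq0$.

### 4.2 Acoustic approximation

Fix a smooth solution $\mathbf N(y,t)$ of (4). Constants may now depend on it. Its contribution to the pressure is

$$
P=|\mathbf N_y|^2+\tfrac12N_3^2 .
$$

Let $(r,U)$ solve the forced acoustic system

$$
\varepsilon r_t+U_y=0,\qquad\varepsilon U_t+(r+P)_y=0. \tag{23}
$$

In terms of $p=r+P$, its solution is

$$
(p\pm U)(y,t)=(p\pm U)\Big(y\mp\frac t\varepsilon,0\Big)+\int_0^tP_t\Big(y\mp\frac s\varepsilon,t-s\Big)ds. \tag{24}
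$$

Take smooth initial data $\mathbf S=\mathbf N$, $1/\rho=1-\varepsilon^2r$, $u=\varepsilon U$ satisfying (5). Suppose that $\|r(0)\|_{X^3}+\|U(0)\|_{X^3}\le A$, where $1\le A\lesssim\varepsilon^{-1/2}$. By (24), these norms remain $O(A)$ on $[0,T]$. We define

$$
1/\tilde\rho=1-\varepsilon^2r,\qquad\tilde u=\varepsilon U,\qquad\tilde{\mathbf S}=\mathcal R_\vartheta\mathbf N,\qquad\vartheta=\int_0^t(\tilde\rho-1)N_3\,ds,
$$

where $\mathcal R_\vartheta$ is the rotation by the angle $\vartheta$ about $\mathbf e_3$. Both $\tilde\rho-1$ and $\vartheta$ are $O(\varepsilon^2A)$ in $X^3$.

The continuity equation holds exactly, and the rotation cancels the change in the anisotropy term. The remainders are

$$
R_u=[\mathcal P(\tilde\rho,\tilde{\mathbf S})-r-P]_y,\qquad\mathbf R_S=\mathcal R_\vartheta(\mathbf N\times\mathbf N_{yy})-\tilde{\mathbf S}\times(\tilde\rho^2\tilde{\mathbf S}_y)_y .
$$

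Taylor's formula in (21) gives $\|R_u\|_2\lesssim\varepsilon^2A^2$. Each term of $\mathbf R_S$ contains either $(\tilde\rho^2-1)\mathbf N_{yy}$ or a derivative of $\tilde\rho$ or $\vartheta$, so $\|\mathbf R_S\|_{H^1}\lesssim\varepsilon^2A$. The left side of (22) is therefore $O(\varepsilon^2A^2)$.

The error in the position is $\int_0^th\,ds$. It is $O(\varepsilon^2A^2)$ in $L^2$, and its derivative $1/\rho-1/\tilde\rho$ is $O(\varepsilon^3A^2)$ in $L^2$. Using $\|f\|_\infty^2\le\|f\|_2\|f_y\|_2$, we obtain, uniformly on $\mathbb R\times[0,T]$,

$$
\begin{aligned}
\mathbf M&=\mathbf N+O(\varepsilon^2A^2),\qquad\rho=1+\varepsilon^2r+O(\varepsilon^{5/2}A^2),\\
X(y,t)&=X(y,0)+\varepsilon\int_0^tU\,ds+O(\varepsilon^{5/2}A^2).
\end{aligned} \tag{25}
$$

As a first application, choose $r(0)=0$ and $U(0)=\varepsilon^{-1/2}\kappa(\varepsilon y)$. Here $\kappa$ is smooth, compactly supported, and equal to one on $[-T-1,T+1]$. The energy (5) of these data is independent of $\varepsilon$.

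For $|y|\le1/\varepsilon$, (24) gives $U=\varepsilon^{-1/2}+O(1)$. Then (25) gives $X=y+\varepsilon^{1/2}t+O(\varepsilon)$ and, on bounded intervals of $x$,

$$
\mathbf M^{\rm lab}(x,t)-\mathbf N(x,t)=-\varepsilon^{1/2}\,t\,\mathbf N_x(x,t)+O(\varepsilon).
$$

Taking any nonuniform $\mathbf N$, we conclude that **the exponent $1/2$ in Theorem 1 is optimal**.

## 5 Evolution of a step-like profile

We now prepare the condensate with $\rho=1$, $u=0$ and a fixed smooth polarization $\mathbf N_0$. Then (25) holds with $A=1$. In the mass coordinate, the error is thus $O(\varepsilon^2)$ for every such profile.

Assume in addition that $\mathbf N_0'$ is a Schwartz function, and let $w_L$ and $w_R$ be the limits of $N_{0,3}$ at $-\infty$ and $+\infty$. This includes the smoothed steps of Ref. [2], for which $w_{L,R}=\cos\theta_{L,R}$.

By Appendix A, $\mathbf N_y$ and $P_t$ are Schwartz functions uniformly on $[0,T]$. The integral in (24) is then at most $\varepsilon\int\sup_t|P_t|\,dy$ in modulus. With $P_0=P(\cdot,0)$, we get

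$$
p\pm U=P_0(y\mp t/\varepsilon)+O(\varepsilon). \tag{26}
$$

The function $P_0$ tends rapidly to $w_L^2/2$ on the left and to $w_R^2/2$ on the right. In particular,

$$
\int_0^t\big|P_0(y-s/\varepsilon)-\tfrac12w_L^2\big|\,ds\le\varepsilon\int_{-\infty}^y\big|P_0-\tfrac12w_L^2\big|\,dy'\lesssim\varepsilon(1+|y|),
$$

and similarly for the other sign. Inserting (26) into (25) gives

$$
X(y,t)=y+\varepsilon U_*t+O\big(\varepsilon^2(1+|y|)\big),\qquad U_*=\tfrac14(w_L^2-w_R^2).
$$

Since $(1+|y|)|\mathbf N_y|$ is bounded, $\mathbf N(X-\varepsilon U_*t,t)=\mathbf N(y,t)+O(\varepsilon^2)$ uniformly in $y$. Together with the first formula in (25), this proves our second result.

**Theorem 2.** *Let $\mathbf N_0'$ be a Schwartz function, and let $\rho=1$, $u=0$, $\mathbf S=\mathbf N_0$ initially. For every $T$ there is $C$ such that, for all sufficiently small $\varepsilon$,*

$$
\sup_{x\in\mathbb R,\ 0\le t\le T}\big|\mathbf M^{\rm lab}(x,t)-\mathbf N(x-\varepsilon U_*t,t)\big|\le C\varepsilon^2 . \tag{27}
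$$

The two sides of the step have different pressures when $w_L^2\ne w_R^2$. Two sound fronts then leave the step and set the fluid between them in motion. The whole polarization pattern is carried along at a velocity which, in physical units, is

$$
v_{\rm drift}=\frac{c_p^2}{4c_d}\big(\cos^2\theta_L-\cos^2\theta_R\big). \tag{28}
$$

If this drift is omitted, the error in the laboratory frame is exactly of order $\sqrt{\delta g/g}$. Including it reduces the error to order $\delta g/g$.

## 6 Higher-order dynamics and emission of sound

We finally consider a localized wave in a balanced mixture, meaning that $\mathbf N_0'$ and $N_{0,3}$ are Schwartz functions. We start from pressure equilibrium at leading order:

$$
\mathbf S=\mathbf N_0,\qquad u=0,\qquad1/\rho=1+\varepsilon^2P_0\qquad(t=0). \tag{29}
$$

Thus $p=U=0$ initially. Formula (24) and its time derivative show that $r$, $U$ and $r_t$ are bounded in every $H^k$, uniformly in $\varepsilon$.

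Define the linearization of (4) and the source produced by a change of density:

$$
\begin{aligned}
\mathcal L\mathbf W&=\mathbf W_t-\mathbf N\times(\mathbf W_{yy}-W_3\mathbf e_3)-\mathbf W\times(\mathbf N_{yy}-N_3\mathbf e_3),\\
\mathcal K[r]&=\mathbf N\times[2(r\mathbf N_y)_y-rN_3\mathbf e_3].
\end{aligned}
$$

Let $\mathbf W\perp\mathbf N$ solve $\mathcal L\mathbf W=\mathcal K[r]$ with $\mathbf W(0)=0$. By Appendix A, $\mathbf W$ and $\mathbf W_t$ are bounded in every $H^k$. So are the function

$$
\Gamma=\tfrac32r^2-r_{yy}+r(3|\mathbf N_y|^2+N_3^2)+2\mathbf N_y\cdot\mathbf W_y+N_3W_3
$$

and its time derivative. Let $(r_1,U_1)$ solve (23) with $\Gamma$ in place of $P$ and zero initial data. By (24), it too is bounded in every $H^k$. We take

$$
\frac1{\tilde\rho}=1-\varepsilon^2r-\varepsilon^4r_1,\qquad\tilde u=\varepsilon U+\varepsilon^3U_1,\qquad\tilde{\mathbf S}=\frac{\mathbf N+\varepsilon^2\mathbf W}{\sqrt{1+\varepsilon^4|\mathbf W|^2}} .
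$$

This approximation has the initial data (29) and satisfies the continuity equation. Taylor's formula in (21) gives

$$
\mathcal P(\tilde\rho,\tilde{\mathbf S})=r+P+\varepsilon^2(r_1+\Gamma)+O(\varepsilon^4)
$$

in $H^1$, so $\|R_u\|_2\lesssim\varepsilon^4$. In the spin equation, the terms of order $\varepsilon^2$ cancel by the definition of $\mathbf W$, so $\|\mathbf R_S\|_{H^1}\lesssim\varepsilon^4$. Estimate (22) now yields

$$
\|\mathbf S-\mathbf N-\varepsilon^2\mathbf W\|_{H^1}+\|\rho-1-\varepsilon^2r\|_2+\varepsilon\|u-\varepsilon U\|_2\lesssim\varepsilon^4. \tag{30}
$$

It remains to eliminate the sound field from $\mathbf W$. Formula (24) gives

$$
p(y,t)=\frac\varepsilon2\int_{|y'-y|<t/\varepsilon}P_t(y',t-\varepsilon|y-y'|)\,dy' .
$$

We compare $p$ with $\varepsilon\beta$, where

$$
\beta(t)=\frac12\int P_t\,dy=-\frac14\frac d{dt}\int N_3^2\,dy=\frac12\int N_{3,y}(\mathbf N\times\mathbf N_y)_3\,dy . \tag{31}
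$$

The second equality uses the conservation of $\int(|\mathbf N_y|^2+N_3^2)\,dy$, and the third uses (4).

The difference $e=p-\varepsilon\beta$ has two sources. Retardation changes the integrand by at most $\varepsilon|y-y'|\sup_t|P_{tt}(y',t)|$. In addition, the point $y'$ is missing from the integral during a time $\varepsilon|y-y'|$. The same reasoning applies to $y$-derivatives, because $\int\partial_y^kP_t\,dy=0$ for $k\ge1$. Thus, for every $k\ge0$,

$$
\int_0^T|\partial_y^ke|\,dt\lesssim\varepsilon^2\int|y-y'|\sup_t\big(|\partial_y^kP_t|+|\partial_y^kP_{tt}|\big)(y')\,dy'\lesssim\varepsilon^2(1+|y|). \tag{32}
$$

The coefficients of $\mathcal K$ are Schwartz functions, and $\|f\|_{H^1}\lesssim\|f\|_{W^{2,1}}$. Hence (32) with $k\le3$ gives $\|\mathcal K[e]\|_{L^1H^1}\lesssim\varepsilon^2$. Since $r=-P+\varepsilon\beta+e$, the linear estimate of Appendix A shows that $\mathbf W=\mathbf W_1+\varepsilon\mathbf W_2+O(\varepsilon^2)$ in $H^1$, where

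$$
\mathcal L\mathbf W_1=-\mathcal K[P],\qquad\mathcal L\mathbf W_2=\mathcal K[\beta],\qquad\mathbf W_1(0)=\mathbf W_2(0)=0. \tag{33}
$$

These equations contain no parameter.

We can also compute the energy of the sound field. Subtracting the density depletion $-\varepsilon^2P$ attached to the wave, we define it, in units of $\hbar\rho_0c_p/2$, by

$$
E_s=\frac12\int\Big[u^2+\frac{(\rho-1+\varepsilon^2P)^2}{\varepsilon^2}\Big]dy .
$$

By (30), $E_s=\frac12\varepsilon^2\int(U^2+p^2)\,dy+O(\varepsilon^4)$. By (23),

$$
\frac d{dt}\,\frac12\int(U^2+p^2)\,dy=\int pP_t\,dy=2\varepsilon\beta^2+\int eP_t\,dy .
$$

The time integral of the last term is $O(\varepsilon^2)$ by (32). We arrive at our third result.

**Theorem 3.** *Let $\mathbf N_0'$ and $N_{0,3}$ be Schwartz functions, and take the initial data (29). Then, as $\varepsilon\to0$, uniformly on each interval $[0,T]$,*

$$
\mathbf S=\mathbf N+\varepsilon^2\mathbf W_1+\varepsilon^3\mathbf W_2+O(\varepsilon^4)\quad\text{in }H^1(dy), \tag{34}
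$$

$$
E_s(t)=\frac{\varepsilon^3}{8}\int_0^t\Big(\frac d{ds}\int N_3^2(y,s)\,dy\Big)^2ds+O(\varepsilon^4). \tag{35}
$$

The three terms in (34) are those of the power series solution of the closed equation

$$
\mathbf S_t=\mathbf S\times[(\rho_{\rm eff}^2\mathbf S_y)_y-\rho_{\rm eff}S_3\mathbf e_3],
$$

$$
\rho_{\rm eff}=1-\varepsilon^2\Big(|\mathbf S_y|^2+\frac{S_3^2}2\Big)+\frac{\varepsilon^3}2\int S_{3,y}(\mathbf S\times\mathbf S_y)_3\,dy .
$$

The correction of order $\varepsilon^2$ is local and Hamiltonian: it adds $-\frac12\varepsilon^2\int(|\mathbf S_y|^2+\frac12S_3^2)^2dy$ to the Landau–Lifshitz energy. The term of order $\varepsilon^3$ is the reaction of the emitted sound. Formula (35) plays here the role of Lighthill's law for sound generated by a nearly incompressible flow [19]. Its leading term vanishes for a traveling soliton.

Both corrections are nonzero in general. Take $\mathbf N_0=(\cos\phi,\sin\phi,0)$ with $\phi'$ a nonzero Schwartz function. Then $\partial_t\mathbf W_1(0)=-2(\phi'^3)'\mathbf e_3\ne0$, so the error of (4) in the mass coordinate is exactly of order $\varepsilon^2$. Moreover $\int N_3^2\,dy=t^2\int\phi''^2dy+O(t^3)$, so the emitted energy is exactly of order $\varepsilon^3$.

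## 7 Discussion

Theorem 1 places no condition on the angle $\theta$. The restriction imposed in Ref. [2] comes from a factor $\cot\theta$, which reflects the singularity of polar coordinates on the sphere. In particular, the theorem covers the algebraic soliton $\rho_\uparrow=(1+x^2)^{-1}$ of that paper, although one component vanishes at its center and the other at infinity.

Reference [2] compares (1) and (4) numerically for $\theta_L=0.15\pi$ and $\theta_R=0.4\pi$ at $t=24$. For $\delta g/g=0.05$, our formulas give $\varepsilon\simeq0.16$ and $U_*\simeq0.175$, hence a drift of about $0.67\,\xi_p$. By (25) and (26), the relative change of density between the pattern and the sound fronts is $-\varepsilon^2U_*$ on the left and $+\varepsilon^2U_*$ on the right. Its size, $0.45\%$, is consistent with the value of about $0.5\%$ reported there. These numbers are evaluations of the leading terms; we have not estimated the constants in the remainders.

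The sign of $\delta g$ enters the proof of Theorem 1 only through the time-independent energy bounds. For $\delta g<0$ one uses $|\delta g|$ in the units, sets $\varepsilon^2=|\delta g|/(2g-\delta g)$, and reverses the sign of every anisotropy term. Estimate (19) at fixed $T$ then holds with the easy-axis equation used in Ref. [6].

Our results concern an infinite line with no trap and no counterflow at infinity. The limit $\varepsilon\to0$ is taken at fixed $T$, or on the logarithmic time scale described after Theorem 1. In particular, (28) is not a statement about $t\to\infty$ at fixed $\varepsilon$.

## 8 Conclusion

The universal polarization dynamics of Ref. [2] follows from the Gross–Pitaevskii system under an energy bound alone. The worst-case error is exactly of order $(\delta g/g)^{1/4}$. For smooth profiles prepared at rest it falls to order $\delta g/g$ in the frame of the fluid, while a step with unequal pressures drifts at a velocity of order $(\delta g/g)^{1/2}c_p$. For localized waves the description extends, with parameter-free coefficients, up to a remainder of order $(\delta g/g)^2$. Emission of sound first appears at order $(\delta g/g)^{3/2}$. Counterflowing backgrounds, traps and longer times remain to be treated.

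## A Smooth solutions of the Landau–Lifshitz equation

For a smooth solution, write $\eta_x=q\eta^\perp$. Then $q=\eta\wedge\eta_x$, $|q|=|\mathbf N_x|/2$ and $\eta_x\wedge\eta_{xx}=|q|^2q$. Equation (8) and its $x$-derivative give

$$
iq_t+q_{xx}+2|q|^2q=-\tfrac12N_3^2q+4\eta_1\eta_2\,\mathrm{Re}(\bar q\eta_1\eta_2). \tag{36}
$$

The right side is at most $\frac32|q|$ in modulus, so $\|q(t)\|_2\le e^{3t/2}\|q(0)\|_2$. If $N_3\in L^2$, conservation of energy bounds $\|q\|_2$ uniformly in time. For $|J|\le1$, (17) gives

$$
\|q\|_{L^4_JL^\infty}\lesssim\|q\|_{L^\infty_JL^2}+|J|^{1/2}\|q\|_{L^\infty_JL^2}^2\|q\|_{L^4_JL^\infty}.
$$

Splitting $[0,T]$ into short intervals proves (7).

For $k\ge1$, the relation $\eta_x=q\eta^\perp$ bounds $\|\eta\|_{X^k}$ in terms of $\|q\|_{H^{k-1}}$. The energy estimate for (36) then reads

$$
\frac d{dt}\|q\|_{H^k}\le C\big(\|q\|_{H^{k-1}}\big)\,(1+\|q\|_\infty^2)\,\|q\|_{H^k}.
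$$

By induction, every $\|\mathbf N_x\|_{H^k}$ is bounded on $[0,T]$ in terms of its initial value and $T$.

The same energy estimate, applied to $x^nq$, bounds its $H^k$ norm by norms with a lower weight and one more derivative. Induction on $n$ shows that Schwartz decay of $\mathbf N_x$ persists. Since $N_{3,t}=\partial_x(\mathbf N\times\mathbf N_x)_3$, Schwartz decay of $N_3$ then persists too.

For existence we use the following theorem of de Laire and Gravejat [9], whose field is $-\mathbf N$. If $\mathbf N_0-\mathbf e_2\in H^k$ for all $k$, then (4) has a local solution with $\mathbf N_x\in H^k$ for all $k$. It continues as long as $\int\|\mathbf N_x\|_\infty^2dt$ is finite. The theorem also covers the easy-axis case, with $\mathbf e_2$ replaced by the easy axis.

By (7), these solutions are global. Given any smooth $\mathbf N_0$, modify it outside $[-n,n]$ so that it equals $\mathbf e_2$ outside $[-n-2,n+2]$, keeping each $\|\mathbf N_0'\|_{H^k}$ bounded independently of $n$. The bounds above and the Arzelà–Ascoli theorem give a global smooth solution as $n\to\infty$. Uniqueness was shown in Section 3.4.

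Finally, $\mathcal L$ maps fields orthogonal to $\mathbf N$ to fields orthogonal to $\mathbf N$. The real and imaginary parts of $\eta^\dagger\boldsymbol\sigma\eta^\perp$ form an orthonormal frame of the plane orthogonal to $\mathbf N$. The spatial derivative of this complex vector is $-2\bar q\mathbf N$, which is normal to the plane.

Represent $\mathbf W\perp\mathbf N$ in this frame by a complex function $\omega$, oriented so that $\mathbf N\times$ acts as multiplication by $i$. Then $\mathcal L\mathbf W$ takes the form

$$
\omega_t-i\omega_{yy}+c_1\omega+c_2\bar\omega ,
$$

where $c_1$, $c_2$ and all their derivatives are bounded on $\mathbb R\times[0,T]$. By Duhamel's formula, the problem $\mathcal L\mathbf W=\mathbf f\perp\mathbf N$, $\mathbf W(0)=0$, has a unique solution orthogonal to $\mathbf N$, and

$$
\|\mathbf W\|_{L^\infty H^k}\lesssim\|\mathbf f\|_{L^1H^k}\qquad(k\ge0).
$$
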